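\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{$A_\infty$-Minimal Models of Highly Connected Manifolds\\ by a Change of Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhou proved that a closed $k$-connected manifold of dimension at most $(l+1)k+2$, where $l\geq3$, has an $A_\infty$-minimal model without operations of arity $l$ or more. We give a self-contained proof whose only geometric inputs are Stokes' theorem and Poincar\'e duality. It uses no Hodge theory and no homotopy transfer formula. For $k\geq1$, a single change of generators turns an arbitrary minimal model into one of the required form. The argument also proves the algebraic version of the theorem.
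\end{abstract}

\tableofcontents

\section{Introduction}

The cohomology of a differential graded algebra (DGA) carries operations $m_2,m_3,\ldots$ which remember the algebra up to quasi-isomorphism. They form an $A_\infty$-minimal model, and they can be chosen in many ways. How many of them does the de Rham algebra of a manifold really need?

Let $M$ be a closed $k$-connected manifold of dimension $N$. Miller \cite{miller} showed that the cup product suffices when $N\leq4k+2$. Crowley and Nordstr\"om \cite{cn} showed that one further tensor suffices when $N\leq5k+2$. Zhou found a bound valid in every dimension.

\begin{thm}[Zhou {\cite[Theorem 1.1]{zhou}}]\label{main}
Let $k\geq0$ and $l\geq3$, and let $M$ be a closed $k$-connected manifold of dimension $N\leq(l+1)k+2$. Then some $A_\infty$-minimal model of $\Omega^*(M)$ satisfies $m_p=0$ for every $p\geq l$.
\end{thm}

A degree count disposes of all the operations except their components in $H^N(M)$, and the whole problem is to remove these. Zhou corrects the model twice, first in arity $l$ and then in arity $l+1$, each time solving a cyclic system of linear equations. The simplest earlier proof we know is that of Fiorenza and L\^e \cite[Theorem 2.12]{fl}, for $k\geq1$. They build a special model in which the top components vanish by orthogonality. Their last step is short, but it rests on the Hodge theorem and the Green operator, and on the unital transfer theorem with its tree formula \cite{cg}, which they apply to the small quotient algebra of \cite{fkls}. Over $\mathbb{Q}$, the theorem of Lambrechts and Stanley \cite{ls} has to replace Hodge theory; see \cite[Section 2]{le}.

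The proof below needs none of these results, because it starts from an arbitrary model. Write the model as a differential $\delta$ on a free algebra, and let $z$ be the generator dual to the top class. By Stokes' theorem, $\delta z$ is a sum of commutators. When $k\geq1$, each commutator which is not quadratic has one entry made only of generators $x_i$ below the middle degree. Collecting terms gives
$$
\delta z=q+\sum_i[x_i,\,y_i+r_i],
$$
where $q$ is quadratic in the middle generators, $y_i$ is Poincar\'e dual to $x_i$, and $r_i$ consists of longer words. Taking $y_i+r_i$ as a generator in place of $y_i$ finishes the proof. All arities are treated at once, and there is no equation to solve.

Several ingredients are old. The description of models by power series is Chen's \cite{chen}. Removing higher terms by changing generators goes back to the work of Miller \cite{miller} and Stasheff \cite{stasheff} on Lie models, and Zhou's corrections are of the same nature. In particular, the fact that $\delta z$ can be made quadratic for simply connected spaces is Stasheff's theorem. Its proof was corrected by Aubry \cite{aubry}, and Lazarev \cite{lazarev} derived it from the existence of cyclic models. We prove this fact rather than quote it. Dividing generators at the middle degree is also a familiar device \cite{fm,bbj}. What is offered here is the short route to Theorem \ref{main} obtained by combining these ideas with Stokes' theorem in the free associative algebra.

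Section 2 contains standard material, including the short proof that minimal models exist. Section 3 proves Theorem \ref{main} and its algebraic version.

\section{Preliminaries}

We work over a field $\F$ of characteristic zero and use the Koszul sign rule. In particular, $[u,v]=uv-(-1)^{|u||v|}vu$.

\subsection{Differential graded algebras}

Throughout, $A$ is a unital, graded commutative DGA in non-negative degrees, with finite-dimensional cohomology $H$ and $H^0=\F$. Choose a complement $C$ of $dA^0$ in $A^1$. Then
$$
A_+=C\oplus A^2\oplus A^3\oplus\cdots
$$
is a non-unital sub-DGA with cohomology $H^+=\bigoplus_{i>0}H^i$, and the inclusion $\F\oplus A_+\subset A$ is a quasi-isomorphism.

\subsection{$A_\infty$-algebras}

For a graded space $V$, let $SV$ be its suspension, with $|sv|=|v|-1$, and let $BV=\bigoplus_{p\geq0}(SV)^{\otimes p}$ be the tensor coalgebra.

\begin{defn}[see \cite{keller}]
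An \textbf{$A_\infty$-structure} on $V$ is a coderivation $b$ of $BV$ of degree $1$ with $b^2=0$ and $b(1)=0$. Its components $b_p:(SV)^{\otimes p}\to SV$ are the suspensions of the operations $m_p$. A \textbf{morphism} is a map of coaugmented differential graded coalgebras. A DGA has $b_1(s\alpha)=-s\,d\alpha$, $b_2(s\alpha,s\beta)=(-1)^{|\alpha|}s(\alpha\beta)$, and no other components. An \textbf{$A_\infty$-minimal model} of $V$ is a structure on $H^*(V)$ with $m_1=0$, together with a morphism $f:H^*(V)\to V$ inducing the identity on cohomology.
\end{defn}

Adjoining a unit turns a minimal model of $A_+$ into one of $A$, in which $m_p$ vanishes for $p\geq3$ whenever an argument is $1$ (see \cite[Section 2.2]{lazarev}). So it is enough to study $A_+$.

We now transpose the definition. Choose a homogeneous basis $e_i$ of $H^+$. The graded dual $T$ of $BH^+$ is the algebra of formal series in non-commuting \textbf{letters} $\xi_i$, dual to the $se_i$, of degrees
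$$
|\xi_i|=|e_i|-1\geq0.
$$
A \textbf{word} is a non-empty product of letters, and its \textbf{length} is the number of factors. The transpose of $b$ is a derivation $\delta$ of $T$. The components of $f$, followed by $s^{-1}$, form a map $BH^+\to A_+$, that is, a series $\omega$ with coefficients in $A_+$. Thus a minimal model of $A_+$ is the same as a pair consisting of
\begin{itemize}
\item a derivation $\delta$ of $T$ of degree $-1$, acting termwise on series, such that $\delta^2=0$ and each $\delta\xi_i$ involves only words of length at least $2$;
\item a series $\omega=\sum_u\omega_u\otimes u$, indexed by words, with $\omega_u\in A_+^{|u|+1}$ and with $\omega_{\xi_i}$ a cocycle representing $e_i$,
\end{itemize}
subject to the equation which says that $f$ is a morphism:
\begin{equation}\label{mc}
d\omega+\delta\omega+\omega^2=0.
\end{equation}
Here $\delta(\alpha\otimes u)=(-1)^{|\alpha|}\alpha\otimes\delta u$ and $(\alpha\otimes u)(\beta\otimes v)=(-1)^{|u||\beta|}\alpha\beta\otimes uv$.

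Up to sign, the coefficient of $\xi_{i_1}\cdots\xi_{i_p}$ in $\delta\xi_j$ is the $e_j$-component of $m_p(e_{i_1},\ldots,e_{i_p})$. Hence \emph{$m_p=0$ exactly when no $\delta\xi_j$ contains a word of length $p$.}

\begin{thm}[Chen \cite{chen}, Kadeishvili \cite{kadei}]\label{exist}
A minimal model $(\delta,\omega)$ exists.
\end{thm}

\begin{proof}
Start with $\delta=0$ and $\omega=\sum\alpha_i\otimes\xi_i$, where $\alpha_i\in A_+$ represents $e_i$. Let $E$ be the left side of (\ref{mc}), and let a subscript $p$ denote the part of length $p$. Suppose that $E$ and all $\delta^2\xi_i$ vanish in lengths less than $p$, as they do initially for $p=2$. The identity $(d+\delta)E=\delta^2\omega+E\omega-\omega E$ gives
$$
dE_p=\sum\alpha_i\otimes(\delta^2\xi_i)_p.
$$
The $\alpha_i$ are independent in cohomology, so $(\delta^2\xi_i)_p=0$ and $dE_p=0$. Write $-E_p=d\eta+\sum(-1)^{|\alpha_i|}\alpha_i\otimes w_i$, with $\eta$ and $w_i$ of length $p$. Adding $\eta$ to $\omega$ and $w_i$ to $\delta\xi_i$ establishes the hypothesis for $p+1$.
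\end{proof}

Nothing about this construction will be used later.

\begin{lem}\label{change}
Let $\xi_i'=\xi_i+r_i$, where $r_i$ has degree $|\xi_i|$ and involves only words of length at least $2$. Then a minimal model $(\delta,\omega)$, rewritten in the letters $\xi_i'$, is again a minimal model.
\end{lem}

\begin{proof}
The substitution $\phi:\xi_i\mapsto\xi_i'$ is the identity plus a map which raises length, so it is an automorphism of $T$. The rewritten pair is $(\phi^{-1}\delta\phi,\phi^{-1}\omega)$. It satisfies the same equations, its derivation still raises length, and the coefficients $\omega_{\xi_i}$ are unchanged.
\end{proof}

\section{Minimal models of $k$-connected closed manifolds}

We say that $A$ satisfies \textbf{Poincar\'e duality in dimension $N$} if there is a linear map $\int:A\to\F$, zero on exact elements and outside degree $N$, such that the pairing $(\alpha,\beta)\mapsto\int\alpha\beta$ is non-degenerate on $H$.

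We need one observation about commutators. For a letter $a$ and words $u,v$, expanding both sides gives
$$
[au,v]=[a,uv]+(-1)^{|a|(|u|+|v|)}[u,va].
$$
By induction on the length of the first entry, any two words satisfy
\begin{equation}\label{rotate}
[a_1\cdots a_m,\,v]=\sum_{j=1}^m\pm\,[a_j,\;a_{j+1}\cdots a_m\,v\,a_1\cdots a_{j-1}].
\end{equation}

\begin{thm}\label{algebraic}
Let $A$ satisfy Poincar\'e duality in dimension $N\leq(l+1)k+2$, where $k\geq0$ and $l\geq3$, and let $H^i=0$ for $1\leq i\leq k$. Then some $A_\infty$-minimal model of $A$ satisfies $m_p=0$ for every $p\geq l$.
\end{thm}

\begin{proof}
Take any minimal model $(\delta,\omega)$ of $A_+$. If $N\leq1$, all letters have degree $0$ and $\delta=0$. So let $N\geq2$, and let $z$ be the letter corresponding to the class in $H^N$ with integral $1$.

\medskip
\noindent\textit{1) Only $\delta z$ matters.}

By duality, any other basis element $e_j$ has degree at most $N-k-1$, so
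$$
|\delta\xi_j|=|e_j|-2\leq N-k-3<lk.
$$
Every letter has degree at least $k$. Hence $\delta\xi_j$ contains no word of length $l$ or more, and this holds in every model. It suffices to make $\delta z$ quadratic by means of Lemma \ref{change}.

\medskip
\noindent\textit{2) $\delta z$ is a sum of commutators.}

The series $\int\omega=\sum_u(\int\omega_u)u$ is $z$ plus longer words of the same degree. By Lemma \ref{change} we may assume that $z=\int\omega$. Now integrate (\ref{mc}). Since $\int d\omega=0$, we obtain
$$
\delta z=\sum_{u,v}c_{u,v}\,uv,\qquad c_{u,v}=(-1)^{N+1+|u|(|v|+1)}\int\omega_u\omega_v.
$$
Commutativity of $A$ gives $c_{v,u}=-(-1)^{|u||v|}c_{u,v}$. Therefore
\begin{equation}\label{stokes}
\delta z=\frac12\sum_{|u|+|v|=N-2}c_{u,v}\,[u,v].
\end{equation}
When $u$ and $v$ are letters, $c_{u,v}$ is the Poincar\'e pairing of the corresponding classes, up to the displayed sign. The letter $z$ has degree $N-1$, so it does not occur on the right.

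\medskip
\noindent\textit{3) The change of generators for $k\geq1$.}

Call a letter \textbf{light} if its degree is less than $(N-2)/2$, and denote the light letters by $x_i$. They correspond to the classes of degree less than $N/2$. We may suppose that the basis in the complementary degrees was chosen dual to theirs. Thus its letters $y_i$ satisfy $c_{x_i,y_i}=1$, and $c_{x_i,y_j}=0$ for $i\neq j$. The quadratic part of (\ref{stokes}) is then $q+\sum[x_i,y_i]$, where $q$ involves only letters of degree exactly $(N-2)/2$.

In every other term $[u,v]$ of (\ref{stokes}), \emph{one of the two words consists of light letters.} If their degrees differ, take the word of smaller degree. If both have degree $(N-2)/2$, take one of length at least $2$; its letters are light because all letters have positive degree.

Apply (\ref{rotate}) with that word as the first entry, and collect terms. The result is
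$$
\delta z=q+\sum_i[x_i,\,y_i+r_i],
$$
where $r_i$ has degree $N-2-|x_i|=|y_i|$ and involves only words of length at least $2$. Take $y_i'=y_i+r_i$ as a letter in place of $y_i$, and keep all the other letters. Then $\delta z=q+\sum[x_i,y_i']$ is quadratic. This proves the theorem for $k\geq1$.

\medskip
\noindent\textit{4) The remaining case $k=0$, $N=2$.}

Here the substitution has to be repeated, as in the construction of symplectic expansions of surface groups \cite{massuyeau}. For a symplectic basis of $H^1$, equation (\ref{stokes}) reads $\delta z=\sum[x_i,y_i]+R$, where $R$ is a series of commutators of words of total length at least $p=3$. By (\ref{rotate}), $R=\sum[x_i,r_i]+\sum[t_i,y_i]$, where $r_i$ and $t_i$ have degree $0$ and involve only words of length at least $p-1$. Hence
$$
\delta z=\sum[x_i+t_i,\,y_i+r_i]-\sum[t_i,r_i].
$$
In the letters $x_i+t_i$ and $y_i+r_i$ this has the same form as before, with $p$ replaced by $2p-2>p$. On repeating the step, the letters stabilize in each length. Their limits are as in Lemma \ref{change}, and in these letters $\delta z$ is quadratic.
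\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A=\Omega^*(M)$. By the Hurewicz and de Rham theorems, $H^i=0$ for $1\leq i\leq k$. If $M$ is orientable, Stokes' theorem and Poincar\'e duality show that Theorem \ref{algebraic} applies with $\int=\int_M$. Otherwise $M$ is not simply connected, so $k=0$, $N\leq2$ and $H^N=0$. Then all letters have degree $0$, and $\delta=0$ in any model.
\end{proof}

We close with two extensions, neither of which is needed for Theorem \ref{main}.

\begin{rmk}
Zhou's algebraic statement \cite[Theorem 3.2]{zhou} allows $A$ to be a strictly unital $A_\infty$-algebra in non-negative degrees. The hypotheses on $H$ are the same, and commutativity is replaced by
$$
b_p(1+\sigma+\cdots+\sigma^{p-1})=0\qquad(p\geq2),
$$
where $\sigma$ is the cyclic permutation of $(SA)^{\otimes p}$ with its Koszul sign. Our proof covers this case as well.

Indeed, $A_+$ is closed under all operations for degree reasons, and every $A_\infty$-algebra over a field has a minimal model by Kadeishvili's theorem (see \cite{keller}). Only Step 2 changes. Put
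$$
F_p=\sum_{u_1,\ldots,u_p}(-1)^{\sum_{i<j}|u_i||u_j|}\,(s\omega_{u_1}\otimes\cdots\otimes s\omega_{u_p})\otimes u_1\cdots u_p.
$$
With $z=\int\omega$, integrating the morphism equation gives $\delta z=\pm\sum_{p\geq2}\int s^{-1}b_pF_p$. Moving $u_1$ to the end of the word shows that $\sigma F_p\equiv F_p$ modulo commutators of words. Hence
$$
p\,b_pF_p\equiv b_p(1+\sigma+\cdots+\sigma^{p-1})F_p=0.
$$
So $\delta z$ is again a series of commutators of words, and its quadratic part is again given by the Poincar\'e pairing. Steps 3 and 4 use nothing else.
\end{rmk}

\begin{rmk}
For $k\geq1$, Fiorenza and L\^e obtain a $C_\infty$-model, that is, one in which $\delta$ preserves the free Lie algebra on the letters. To recover this refinement, start from any $C_\infty$-minimal model; every commutative DGA in characteristic zero has one (see \cite[Section 2]{lazarev}). Then $\delta z$ is already a sum of brackets of Lie monomials. In Step 3, use the Jacobi identity in place of (\ref{rotate}). The $r_i$ are now Lie polynomials, so the change of generators is a $C_\infty$-isomorphism.
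\end{rmk}

\end{document}
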